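\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\ZZ{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\SL{\mathrm{SL}}
\def\bM{\overline{M}}
\def\bS{\overline{S}}

\begin{document}

\title[A Ramanujan congruence for every prime $\ell\geq5$]{A Ramanujan congruence for every prime $\ell\geq 5$, and Newman's conjecture for patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(n)$ be the partition function, and let $b(n)$ be the convolution of $p(n)$ with the coefficients of $E_4$. We prove that for every prime $\ell\geq5$ there is an $e\geq1$ such that
\[ p\left(\ell^{2e}n-\tfrac{\ell^{2e}-1}{24}\right)\equiv p(n)-(1-24n)^{(\ell-5)/2}\,b(n)\pmod{\ell} \]
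for all $n\geq1$. This is a closed formula for the ordinary projection of $1/\eta$ modulo $\ell$. It vanishes identically only at Ramanujan's primes $5$, $7$ and $11$. We deduce a form of Newman's Conjecture in every dimension: if $M$ has no prime divisor below a constant depending on $k$, then every sequence of $k$ residues modulo $M$ is taken by $p(n)$ along infinitely many $k$-term arithmetic progressions. Both results come from theorems on weakly holomorphic modular forms, which also apply to multipartitions.
\end{abstract}
\maketitle

\section{Introduction}

A partition of $n$ is an expression of $n$ as an unordered sum of positive integers. Let $p(n)$ count these expressions, with $p(0):=1$. Ramanujan's congruences state that for $\ell\in\{5,7,11\}$,
\begin{equation}\label{e:ram}
p(n)\equiv0\pmod{\ell}\quad\text{whenever }24n\equiv1\pmod{\ell}.
\end{equation}
Building on work of Kiming and Olsson \cite{KO}, Ahlgren and Boylan \cite{AB1} showed that no larger prime has this property. For larger primes one finds periodicity in place of vanishing. Newman \cite{N1} proved that
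\begin{equation}\label{e:13}
p(169n-7)\equiv6p(n)\pmod{13}\quad\text{whenever }24n\equiv1\pmod{13}.
\end{equation}
Ono \cite{O} showed for every prime $\ell\geq5$ that the generating functions of $p\left(\frac{\ell^jn+1}{24}\right)$ modulo $\ell$ are eventually periodic in $j$. Folsom, Kent and Ono \cite{FKO} and Boylan and Webb \cite{BW} developed the $\ell$-adic theory of these sequences. Their results place the generating functions in a space of dimension about $\ell/24$, and the functions are then identified by a computation for each prime.

The values on these progressions are closely tied to the following conjecture from \cite{N2}.

\begin{conj}[Newman's Conjecture]
For all integers $M\geq1$ and $r$, the congruence $p(n)\equiv r\pmod M$ has infinitely many solutions $n$.
\end{conj}

The case $M=2$ is due to Kolberg \cite{Ko}. After work of Ono \cite{O}, Ahlgren \cite{A}, and Bruinier and Ono \cite{BO}, the conjecture was proved for powers of primes $\ell\geq5$ by Ahlgren and Boylan \cite{AB1,AB2}. Choi and Lee \cite{CL} proved it for almost all $M$ with a given number of prime divisors. Very recently, Choi \cite{C} proved it for all $M$ relatively prime to $6$. His main step is that if $\ell$ splits in $\Q(\sqrt{-23})$ and $j\geq1$, then $\ell\nmid p\left(\frac{23\ell^{2j}m^2+1}{24}\right)$ for some $m$ depending on $\ell$ and $j$.

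Our main theorem determines such values explicitly, by one formula for all primes. Let $\sigma_s(n):=\sum_{d\mid n}d^s$ and
\[ b(n):=p(n)+240\sum_{i=1}^{n}\sigma_3(i)p(n-i). \]

\begin{thm}\label{t:main}
Let $\ell\geq5$ be a prime. There is a positive integer $e_\ell$ such that for every positive multiple $e$ of $e_\ell$ and every $n\geq1$,
\begin{equation}\label{e:main}
p\left(\ell^{2e}n-\frac{\ell^{2e}-1}{24}\right)\equiv p(n)-(1-24n)^{\frac{\ell-5}{2}}\,b(n)\pmod{\ell}.
\end{equation}
\end{thm}

Let $p^*_\ell(n)$ denote the right side of \eqref{e:main}, and let $D:=24n-1$. By Euler's criterion,
\begin{equation}\label{e:cases}
p_\ell^*(n)\equiv\begin{cases}
p(n)&\text{if }\ell\mid D,\\[2pt]
D^{-2}\left(D^2p(n)-\left(\frac{-D}{\ell}\right)b(n)\right)&\text{if }\ell\nmid D
\end{cases}\pmod\ell.
\end{equation}
So for fixed $n$, the left side of \eqref{e:main} is congruent to one of three rational numbers that do not depend on $\ell$. For $n=1$ these are
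\[ 1,\qquad\frac{23^2-241}{23^2}=\frac{2^5\cdot3^2}{23^2},\qquad\frac{23^2+241}{23^2}=\frac{2\cdot5\cdot7\cdot11}{23^2}, \]
and Ramanujan's primes appear in the last numerator. For $\ell=13$, the proof of Theorem \ref{t:main} extends \eqref{e:13} to all $n\geq1$:
\begin{equation}\label{e:13all}
p(169n-7)\equiv6\left(p(n)-(24n-1)^4b(n)\right)\pmod{13}.
\end{equation}

Since \eqref{e:cases} is explicit, it controls any number of partition values modulo any number of primes at once. This gives a form of Newman's Conjecture for patterns of arbitrary length, inside an arbitrary residue class.

\begin{thm}\label{t:pattern}
Let $k$, $N$ and $n_0$ be positive integers. There is an effectively computable constant $C$ with the following property. Assume that every prime divisor of $M$ exceeds $C$, and let $r_1,\dots,r_k$ be integers. Then the number of pairs $(n,d)$ of positive integers such that $n+kd\leq X$, $n\equiv n_0\pmod N$, $N\mid d$, and
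\[ p(n+d)\equiv r_1,\quad p(n+2d)\equiv r_2,\quad\dots,\quad p(n+kd)\equiv r_k\pmod M \]
is $\gg\sqrt X/\log X$. If $k\leq5$ and $N=1$, it suffices that $M$ be relatively prime to $2310\cdot23\cdot31\cdot47\cdot53\cdot71$.
\end{thm}

Here and below, implied constants may depend on everything except $X$, which is large. We also determine the moduli for which Newman's Conjecture holds on Ramanujan's own progressions.

\begin{thm}\label{t:prog}
Assume that $M$ is relatively prime to $2310=2\cdot3\cdot5\cdot7\cdot11$. Then for all integers $j\geq1$ and $r$,
\[ \#\{n\leq X:24n\equiv1\ (\mathrm{mod}\ M^j)\text{ and }p(n)\equiv r\ (\mathrm{mod}\ M)\}\gg\frac{\sqrt X}{\log X}. \]
\end{thm}

\begin{rmk}
The assumption in Theorem \ref{t:prog} is necessary, by \eqref{e:ram} and because the progression is empty when $(M,6)>1$. Our methods say nothing about Newman's Conjecture for moduli $M>2$ divisible by $2$ or $3$, which remains open.
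\end{rmk}

These theorems come from results on modular forms. Let $q:=e^{2\pi iz}$, let $\eta:=q^{1/24}\prod_{n\geq1}(1-q^n)$, and let $E_w$ be the normalized Eisenstein series of weight $w$, with $E_0:=1$. For $\kappa\in\frac12\ZZ$ and $\nu\in\ZZ$, let $M^!_\kappa(\nu)$ consist of the products $\eta^\nu h$, where $h$ is a weakly holomorphic modular form of weight $\kappa-\frac\nu2$ on $\SL_2(\ZZ)$ with integral coefficients. This module is zero unless $\kappa-\frac\nu2\in2\ZZ$, and it depends only on $\nu$ modulo $24$. We write its elements as
\[ f=\sum_{n\equiv\nu\ (\mathrm{mod}\ 24)}a_f(n)q^{n/24}. \]
Let $S_\kappa(\nu)$ be the submodule of cusp forms, defined by $a_f(n)=0$ for all $n\leq0$. For a prime $\ell\geq5$, let
\[ \Theta f:=\sum\frac{n}{24}a_f(n)q^{n/24}\quad\text{and}\quad U_\ell f:=\sum a_f(\ell n)q^{n/24}. \]

\begin{thm}\label{t:weak}
Let $\nu$ be odd, let $\kappa\leq\frac12$, and let $f\in M_\kappa^!(\nu)$ be non-zero. Let $\ell\geq6-2\kappa$ be a prime, and put $m:=\kappa+\frac\ell2-2$. Assume that
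\begin{enumerate}
\item $a_f(n)=0$ for every negative multiple $n$ of $\ell$;
\item $U_\ell^2$ is injective on the reduction of $S_{3-\kappa}(\nu)$ modulo $\ell$.
\end{enumerate}
Then there is a form $g\in M^!_{3-\kappa}(\nu)$, unique modulo $\ell$, such that $U_\ell^2g\equiv0\pmod\ell$ and $g$ has the same principal part as $\Theta^{\ell-1-m}f$ modulo $\ell$. Moreover, there is a positive integer $e_\ell$ such that for every positive multiple $e$ of $e_\ell$,
\[ U_\ell^{2e}f\equiv f-\Theta^mg\pmod\ell. \]
\end{thm}

We write $f^*_\ell$ for the reduction of $f-\Theta^mg$. It is the ordinary projection $\lim_{i\to\infty}U_\ell^{i!}f$ of $f$ modulo $\ell$. If $S_{3-\kappa}(\nu)=0$, then (2) is vacuous and $g$ is determined by its principal part. This is the case for $f=1/\eta$.

\begin{thm}\label{t:joint}
Let $f$ be as in Theorem \ref{t:weak}, and assume that every prime $\ell\mid M$ satisfies the hypotheses of that theorem. Let $D_1,\dots,D_k$ be positive integers such that for each $i$,
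\begin{enumerate}
\item the coefficient of $q^{D_i/24}$ in $f_\ell^*$ is non-zero for every prime $\ell\mid M$;
\item some prime $s_i\nmid6M$ divides $D_i$ to an odd power and divides no other $D_{i'}$.
\end{enumerate}
Let $j\geq1$, and let $N\geq1$ be relatively prime to $Ms_1\cdots s_k$. Then for all integers $r_1,\dots,r_k$, there are $\gg X/\log X$ positive integers $u\leq X$ such that $M^j\mid u$, $u\equiv1\pmod{24N}$, and
\[ a_f(D_iu^2)\equiv r_i\pmod M\qquad(1\leq i\leq k). \]
\end{thm}

\begin{rmk}
Filtrations and theta cycles were applied to $p(n)$ in \cite{KO,AB1}. Choi \cite{C} uses supersingular points and theta cycles, and proves that $U_\ell$ is injective on a space of Shimura lifts of weight $\ell-3$. Lemma \ref{l:inj} below is a half-integral weight counterpart of that statement. The new step is to show that $f-\Theta^mg$ itself lies in the space on which $U_\ell^2$ is invertible. This rests on a symmetry between two theta cycles (Lemma \ref{l:flip}), which comes from the Frobenius endomorphism of a supersingular elliptic curve.

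In the proof of Theorem \ref{t:joint}, the insertion of a high power of the primes dividing $M$ follows \cite{C}. The Hecke multipliers are those of \cite{BO}, and the choice of primes adapts \cite[Lemma 3.1]{CL}.
\end{rmk}

\subsection{Further applications of Theorems \ref{t:weak} and \ref{t:joint}}
Let $p_t(n)$ be the number of partitions of $n$ into parts of $t$ colors. Then $\eta^{-t}=\sum p_t(n)q^{n-t/24}$. For odd $t$, define $b_t(n)$ by $E_{t+3}\eta^{-t}=\sum b_t(n)q^{n-t/24}$, so that $b_1(n)=b(n)$.

\begin{thm}\label{t:multi}
Let $t\in\{3,5,7,11\}$.
\begin{enumerate}
\item For every prime $\ell\geq t+6$, there is a positive integer $e$ such that for all $n\geq1$,
\[ p_t\left(\ell^{2e}n-\frac{t(\ell^{2e}-1)}{24}\right)\equiv p_t(n)-\left(1-\frac{24n}{t}\right)^{\frac{\ell-t-4}{2}}b_t(n)\pmod\ell. \]
\item If $M$ has no prime divisor below $600$, then for each integer $r$,
\[ \#\{n\leq X:p_t(n)\equiv r\ (\mathrm{mod}\ M)\}\gg\frac{\sqrt X}{\log X}. \]
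\end{enumerate}
\end{thm}

\subsection{Organization of this paper}
Section \ref{s:pre} collects the facts we need about modular forms modulo $\ell$. Section \ref{s:cong} computes the ordinary projection and proves the congruences. Section \ref{s:newman} applies them to Newman's Conjecture.

\section{Preliminaries}\label{s:pre}

In this section and the next, $\ell\geq5$ is a fixed prime and $U:=U_\ell$.

Write $\kappa-\frac\nu2=12a+w$ with $a\in\ZZ$ and $w\in\{0,4,6,8,10,14\}$. Let $\Delta:=\eta^{24}$ and $J:=E_4^3/\Delta$. The forms $\eta^{2(\kappa-w)}E_wJ^i$ with $i\geq0$ are a $\ZZ$-basis of $M^!_\kappa(\nu)$, and their leading terms are $q^{(\kappa-w)/12-i}$. This has two consequences.
\begin{enumerate}
\item[(P1)] If $\kappa>2$, then $(\kappa-w)/12>-1$. Hence every integral principal part supported on $n\equiv\nu\pmod{24}$ belongs to a form in $M^!_\kappa(\nu)$.
\item[(P2)] If $f\in M^!_\kappa(\nu)$ and $a_f(n)\equiv0\pmod{\ell^v}$ for all $n\leq0$, then $f$ is congruent modulo $\ell^v$ to a form in $S_\kappa(\nu)$.
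\end{enumerate}

\begin{lem}\label{l:U}
Let $\nu$ be odd, $f\in M_\kappa^!(\nu)$ and $v\geq1$. There are arbitrarily large odd integers $s$ such that $Uf$ is congruent modulo $\ell^v$ to a form in $M^!_{\kappa+s(\ell-1)/2}(\ell\nu)$.
\end{lem}

\begin{proof}
Take a large multiple $s$ of $\ell^{v-1}$ with $\nu+\ell s\equiv0\pmod{24}$. Then $s$ is odd, $-s\equiv\ell\nu\pmod{24}$, and $\eta(z)^{\ell s}\equiv\eta(\ell z)^s\pmod{\ell^v}$. The product $f\eta^{\ell s}$ is a cusp form on $\SL_2(\ZZ)$ of weight $\kappa+\ell s/2>v$. In this weight the Hecke operator $T_\ell$ agrees with $U$ modulo $\ell^v$. Therefore
\[ T_\ell(f\eta^{\ell s})\equiv U\big(f(z)\eta(\ell z)^s\big)=\eta^s\,Uf\pmod{\ell^v}, \]
and we divide by $\eta^s$.
\end{proof}

Let $\bM_\kappa(\nu)$ and $\bS_\kappa(\nu)$ be the images of $M^!_\kappa(\nu)$ and $S_\kappa(\nu)$ in $\FF_\ell((q^{1/24}))$. We omit $\nu$ when it is clear. Every series $h$ over $\FF_\ell$ satisfies
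\begin{equation}\label{e:basic}
h=\Theta^{\ell-1}h+(Uh)^\ell,\qquad U(h^\ell)=h,\qquad\Theta(h^\ell)=0,\qquad U\Theta h=0.
\end{equation}

We use the theory of Swinnerton-Dyer and Serre \cite{SD,S1} in the following form. Let
\[ \mathcal R:=\FF_\ell[Q,R,H,H^{-1}]/(Q^3-R^2-1728H^{24}), \]
where $Q,R,H$ have weights $4,6,\frac12$ and classes $0,0,1$ modulo $24$. Substituting $E_4,E_6,\eta$ identifies the part of $\mathcal R$ of weight $\kappa$ and class $\nu$ with $\bM_\kappa(\nu)$. Let $A,B\in\FF_\ell[Q,R]$ correspond to $E_{\ell-1}\equiv1$ and $E_{\ell+1}\equiv E_2$. The polynomial $A$ is square-free and relatively prime to $B$ and to $Q^3-R^2$, and its zeros correspond to supersingular elliptic curves. Two non-zero homogeneous elements have the same expansion if and only if one is the other times a power of $A$. This last fact passes from $\FF_\ell[Q,R]$ to $\mathcal R$ on multiplying by a power of $H$.

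The filtration $w(h)$ of a non-zero $h\in\bM_\kappa(\nu)$ is the least $\lambda$ with $h\in\bM_\lambda(\nu)$. It satisfies $w(h)\equiv\kappa\pmod{\ell-1}$. We put $w(0):=-\infty$.

Let $\mathcal S:=\mathcal R/(A)$. This ring is free and \'etale over $\FF_\ell[Q,R,(Q^3-R^2)^{-1}]/(A)$, so it is reduced and $B$ is not a zero divisor in it. For $h\in\bM_\kappa$, let $[h]_\kappa\in\mathcal S$ be the image of the element of weight $\kappa$ with expansion $h$. Then $[h]_\kappa=0$ if and only if $w(h)<\kappa$. In particular, $w(h^\ell)=\ell w(h)$.

The Serre derivative $\partial h:=\Theta h-\frac{\kappa}{12}E_2h$ is a derivation with $\partial\eta=0$. It therefore maps $M^!_\kappa(\nu)$ into $M^!_{\kappa+2}(\nu)\otimes\ZZ[\frac16]$. Modulo $\ell$ we have $\Theta h=A\,\partial h+\frac\kappa{12}Bh$. By induction, for $h\in\bM_\kappa$ we get $\Theta^ih\in\bM_{\kappa+i(\ell+1)}$ and
\begin{equation}\label{e:lead}
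[\Theta^ih]_{\kappa+i(\ell+1)}=\kappa(\kappa+1)\cdots(\kappa+i-1)\left(\frac B{12}\right)^i[h]_\kappa.
\end{equation}
Here half-integers are read in $\FF_\ell$.

Finally, let $\nu$ be odd and $h\in\bM_\kappa(\nu)$ with $Uh\neq0$. Lemma \ref{l:U} and the first identity in \eqref{e:basic} give
\begin{equation}\label{e:wU}
w(Uh)\equiv\kappa+\frac{\ell-1}2\pmod{\ell-1}\qquad\text{and}\qquad\ell\,w(Uh)\leq\kappa+\ell^2-1.
\end{equation}

\section{Proofs of Theorems \ref{t:main}, \ref{t:weak}, and \ref{t:multi} (1)}\label{s:cong}

All classes $\nu$ in this section are odd. We begin with a version of Bol's identity modulo $\ell$ and its converse.

\begin{lem}\label{l:bol}
Let $1\leq a\leq\ell-2$ be an integer, and put $\lambda:=\frac\ell2+1-a$ and $\lambda^+:=\lambda+\frac{\ell-1}2$.
\begin{enumerate}
\item $\Theta^a$ maps $\bM_\lambda$ into $\bM_{\ell+2-\lambda}$.
\item There is $c_a\in\FF_\ell^\times$ such that for every $h\in\bM_{\ell+2-\lambda}$, we have $\Theta^{\ell-1-a}h\in\bM_{\ell\lambda^+}$ and
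\[ [\Theta^{\ell-1-a}h]_{\ell\lambda^+}=c_aB^{\ell-1-a}[h]_{\ell+2-\lambda}. \]
\item $U$ maps $\bM_\lambda(\nu)$ into $\bM_{\lambda^+}(\ell\nu)$.
\item If $h\in\bM_{\ell\lambda^+}$ satisfies $[h]_{\ell\lambda^+}=0$ and $\Theta^ah\in\bM_{\ell+2-\lambda}$, then $h\in\bM_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\lambda+2a=\ell+2-\lambda$ and
\begin{equation}\label{e:weights}
\ell\lambda^+=(\ell+2-\lambda)+(\ell-1-a)(\ell+1)=\lambda+(\ell+1-a)(\ell-1).
\end{equation}

(1) For $h\in M^!_\lambda(\nu)$, define $h_i\in M^!_{\lambda+2i}(\nu)\otimes\ZZ[\frac16]$ by $h_0:=h$, $h_1:=\partial h$, and
\[ h_{i+1}:=\partial h_i-\frac{i(i+\lambda-1)}{144}E_4h_{i-1}. \]
Induction on $a$, using $12\Theta E_2=E_2^2-E_4$, gives the following identity for any weight $\lambda$ (see \cite[\S5]{Z}):
\[ \Theta^ah=\sum_{i=0}^a\binom ai(\lambda+i)(\lambda+i+1)\cdots(\lambda+a-1)\left(\frac{E_2}{12}\right)^{a-i}h_i. \]
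Each term with $i<a$ contains the factor $\lambda+a-1=\ell/2$. Hence $\Theta^ah\equiv h_a\pmod\ell$.

(2) Apply \eqref{e:lead} and \eqref{e:weights}. Since $\ell+2-\lambda=a+1$ in $\FF_\ell$, the product in \eqref{e:lead} is $(a+1)(a+2)\cdots(\ell-1)\neq0$.

(3) Let $h\in\bM_\lambda$. By (1) and (2), $(Uh)^\ell=h-\Theta^{\ell-1-a}\Theta^ah$ lies in $\bM_{\ell\lambda^+}$. So $w(Uh)\leq\lambda^+$, and the congruence in \eqref{e:wU} completes the proof.

(4) Suppose that $h\notin\bM_\lambda$. By \eqref{e:weights}, $w(h)=\lambda+s(\ell-1)$ with $1\leq s\leq\ell-a$. For $0\leq i<a$, the image of $w(h)+i$ in $\FF_\ell$ is that of $1-a-s+i$. This integer lies between $1-\ell$ and $-1$, so the image is non-zero. By \eqref{e:lead},
\[ w(\Theta^ah)=w(h)+a(\ell+1)>\lambda+2a=\ell+2-\lambda, \]
which is a contradiction.
\end{proof}

The next lemma computes the square of Frobenius on $\mathcal S$. For related congruences in integral weight, see Robert \cite{R}.

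\begin{lem}\label{l:frob}
There is $\gamma\in\FF_\ell^\times$ such that every $x\in\mathcal S$ of weight $\lambda\geq0$ satisfies
\[ x^{\ell^2}=\gamma^{2\lambda}B^{\lambda(\ell-1)}x. \]
\end{lem}

\begin{proof}
We first recall why a supersingular invariant $J_0\in\FF_{\ell^2}$ is a cube in $\FF_{\ell^2}$, and why $J_0-1728$ is a square. This is clear if $J_0\in\{0,1728\}$. Otherwise, let $E/\FF_{\ell^2}$ have invariant $J_0$. Multiplication by $\ell$ is purely inseparable of degree $\ell^2$ and $\mathrm{Aut}(E)=\{\pm1\}$, so the Frobenius endomorphism of $E$ is $\pm\ell$. Hence the points of order $2$ and the $x$-coordinates of the points of order $3$ are rational over $\FF_{\ell^2}$. By \cite[\S5.3]{S2}, the discriminant $\Delta_E$ is then both a square and a cube. The assertion follows from $J_0=c_4^3/\Delta_E$ and $J_0-1728=c_6^2/\Delta_E$.

At each geometric point of $\mathcal S$ we have $Q^3/H^{24}=J_0$ and $R^2/H^{24}=J_0-1728$ for a supersingular $J_0$. As $\mathcal S$ is reduced, it follows that
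\[ Q^{\ell^2}=H^{8(\ell^2-1)}Q\quad\text{and}\quad R^{\ell^2}=H^{12(\ell^2-1)}R \]
in $\mathcal S$. The map $x\mapsto x^{\ell^2}$ is a homomorphism of $\FF_\ell$-algebras. So $x^{\ell^2}=H^{2\lambda(\ell^2-1)}x$ for every $x$ of weight $\lambda$.

It remains to show that $H^{\ell^2-1}=\gamma B^{(\ell-1)/2}$ for some $\gamma\in\FF_\ell^\times$. From $\eta=\sum_{n\geq1}\left(\frac{12}n\right)q^{n^2/24}$ we obtain
\[ (24\Theta)^{\frac{\ell-1}2}\eta\equiv\eta-\left(\frac{12}\ell\right)\eta^{\ell^2}\pmod\ell. \]
Apply $[\,\cdot\,]_{\ell^2/2}$ and \eqref{e:lead}. This gives
\[ 1\cdot3\cdots(\ell-2)\,B^{\frac{\ell-1}2}H=-\left(\frac{12}\ell\right)H^{\ell^2}, \]
as required.
\end{proof}

From now on, let $\kappa$, $\nu$ and $\ell$ be as in Theorem \ref{t:weak}, and put
\[ m:=\kappa+\frac\ell2-2,\qquad m':=\frac32-\kappa, \]
\[ \mu:=\kappa+\frac{\ell-1}2,\qquad\alpha:=\kappa+\ell-1,\qquad\beta:=3-\kappa+\frac{\ell-1}2. \]
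Since $\kappa\leq\frac12$ and $\ell\geq6-2\kappa$, the integers $m$ and $m'$ lie between $1$ and $\ell-2$. We use Lemma \ref{l:bol} in the following three cases.
\[
\begin{array}{c|c|c|c}
\lambda&a&\ell+2-\lambda&\lambda^+\\\hline
\kappa&\ell-1-m&\ell+2-\kappa&\mu\\
\mu&m'&\beta&\alpha\\
3-\kappa&m&\alpha&\beta
\end{array}
\]
The operator $U$ gives maps
\begin{equation}\label{e:maps}
\bM_\kappa(\nu)\to\bM_\mu(\ell\nu)\rightleftarrows\bM_\alpha(\nu)\qquad\text{and}\qquad\bM_{3-\kappa}(\nu)\rightleftarrows\bM_\beta(\ell\nu).
\end{equation}
The arrows to the right are given by Lemma \ref{l:bol} (3). For the arrows to the left, note that $\mu\geq\frac52$, $3-\kappa\geq\frac52$ and $\alpha,\beta\leq\ell+1$. By \eqref{e:wU}, a non-zero image has filtration at most $\ell+1$, and this filtration is congruent to $\mu$, respectively $3-\kappa$, modulo $\ell-1$. It is therefore at most $\mu$, respectively $3-\kappa$. By (P2), all these maps send cusp forms to cusp forms.

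The following symmetry between the last two rows of the table is the key to the proof.

\begin{lem}\label{l:flip}
There is $c\in\FF_\ell^\times$ such that for all $\varphi\in\bM_\alpha(\nu)$ and $\psi\in\bM_\beta(\ell\nu)$,
\[ [\Theta^{\ell-1-m}\varphi+\psi^\ell]_{\ell\beta}=0\quad\Longleftrightarrow\quad[\varphi^\ell+c\,\Theta^{\ell-1-m'}\psi]_{\ell\alpha}=0. \]
\end{lem}

\begin{proof}
Put $x:=[\varphi]_\alpha$ and $y:=[\psi]_\beta$. By Lemma \ref{l:bol} (2), the two conditions read
\[ c_mB^{\ell-1-m}x+y^\ell=0\qquad\text{and}\qquad x^\ell+c\,c_{m'}B^{\ell-1-m'}y=0. \]
Since $\mathcal S$ is reduced, the first equation is equivalent to its $\ell$-th power. By Lemma \ref{l:frob}, that power is
\[ c_mB^{\ell(\ell-1-m)}x^\ell+\gamma^{2\beta}B^{\beta(\ell-1)}y=0. \]
We have $\beta(\ell-1)=\ell(\ell-1-m)+(\ell-1-m')$, and $B$ is not a zero divisor. So we may cancel $c_mB^{\ell(\ell-1-m)}$, and the lemma holds with $c:=\gamma^{2\beta}/(c_mc_{m'})$.
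\end{proof}

\begin{lem}\label{l:inj}
If $U^2$ is injective on $\bS_{3-\kappa}(\nu)$, then $U^2$ is an automorphism of $\bS_\mu(\ell\nu)$.
\end{lem}

\begin{proof}
By \eqref{e:maps}, $U^2$ preserves the finite space $\bS_\mu(\ell\nu)$. Let $F$ be an element of this space with $U^2F=0$. Put
\[ \varphi:=UF\in\bS_\alpha(\nu)\quad\text{and}\quad\psi:=c^{-1}\Theta^{m'}F\in\bS_\beta(\ell\nu). \]
By \eqref{e:basic}, we have $F=\varphi^\ell+c\,\Theta^{\ell-1-m'}\psi$. Also $[F]_{\ell\alpha}=0$, because $\mu<\ell\alpha$. Lemma \ref{l:flip} shows that
\[ G:=\Theta^{\ell-1-m}\varphi+\psi^\ell \]
satisfies $[G]_{\ell\beta}=0$. Since $U\varphi=0$, we have $\Theta^mG=\Theta^{\ell-1}\varphi=\varphi\in\bM_\alpha$. Hence $G\in\bS_{3-\kappa}(\nu)$, by Lemma \ref{l:bol} (4) and (P2).

Now $UG=\psi$ and $U\psi=0$, so $G=0$ by assumption. Therefore $\psi=UG=0$ and $\varphi=\Theta^mG=0$, which gives $F=0$.
\end{proof}

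We now prove Theorem \ref{t:weak} by using Lemma \ref{l:flip} in the other direction.

\begin{proof}[Proof of Theorem \ref{t:weak}]
We work modulo $\ell$. By (P1), there is $g_0\in\bM_{3-\kappa}(\nu)$ with the same principal part as $\Theta^{\ell-1-m}f$, and it is unique up to $\bS_{3-\kappa}(\nu)$. The operator $U$ annihilates this principal part. So $U^2g_0\in\bS_{3-\kappa}(\nu)$ by \eqref{e:maps}. By assumption (2), $U^2$ is bijective on that space. Hence there is a unique $g\in g_0+\bS_{3-\kappa}(\nu)$ with $U^2g=0$.

Put
\[ \varphi:=f-\Theta^mg\quad\text{and}\quad\psi:=-Ug. \]
Then $\psi\in\bS_\beta(\ell\nu)$ and $U\psi=0$. By Lemma \ref{l:bol} (1), we have $\varphi\in\bM_\alpha(\nu)$. The principal part of $\varphi$ is that of $f-\Theta^{\ell-1}f$, which vanishes by assumption (1). Thus $\varphi\in\bS_\alpha(\nu)$.

By \eqref{e:basic},
\[ \Theta^{\ell-1-m}\varphi+\psi^\ell=\Theta^{\ell-1-m}f-\Theta^{\ell-1}g-(Ug)^\ell=\Theta^{\ell-1-m}f-g. \]
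The right side lies in $\bM_{\ell+2-\kappa}$ by Lemma \ref{l:bol} (1). Moreover, by \eqref{e:weights},
\[ \ell+2-\kappa=(3-\kappa)+(\ell-1)<(3-\kappa)+(\ell+1-m)(\ell-1)=\ell\beta. \]
So the first condition of Lemma \ref{l:flip} holds. Consequently,
\[ F:=\varphi^\ell+c\,\Theta^{\ell-1-m'}\psi \]
satisfies $[F]_{\ell\alpha}=0$. Since $U\psi=0$, we have $\Theta^{m'}F=c\,\Theta^{\ell-1}\psi=c\psi\in\bM_\beta$. Lemma \ref{l:bol} (4) and (P2) now give $F\in\bS_\mu(\ell\nu)$.

By \eqref{e:basic}, we have $UF=\varphi$ and $U\varphi=Uf$. Hence for every $e\geq1$,
\begin{equation}\label{e:iterate}
U^{2e}f=U^{2e}\varphi=U(U^{2e}F).
\end{equation}
Let $e_\ell$ be the order of the automorphism $U^2$ of $\bS_\mu(\ell\nu)$ given by Lemma \ref{l:inj}. If $e_\ell\mid e$, then the right side of \eqref{e:iterate} is $UF=f-\Theta^mg$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{t:main} and \ref{t:multi} (1)]
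Let $t\in\{1,3,5,7,11\}$ and $\ell\geq t+6$. We apply Theorem \ref{t:weak} to $f=\eta^{-t}$, with $\kappa=-\frac t2$, $\nu=-t$ and $m=\frac{\ell-t-4}2$. The principal part of $f$ is $q^{-t/24}$, so assumption (1) holds. A form in $S_{3+t/2}(-t)$ is $\eta^{24-t}$ times a holomorphic modular form on $\SL_2(\ZZ)$ of weight $t-9$. This weight is negative or equal to $2$, so $S_{3+t/2}(-t)=0$. Thus assumption (2) holds, and
\[ g\equiv\left(-\frac t{24}\right)^{\ell-1-m}E_{t+3}\,\eta^{-t}\pmod\ell. \]
The coefficient of $q^{n-t/24}$ in $\Theta^mg$ is congruent to $\left(1-\frac{24n}t\right)^mb_t(n)$. The same coefficient of $U^{2e}f$ is $p_t\left(\ell^{2e}n-\frac{t(\ell^{2e}-1)}{24}\right)$. This proves Theorem \ref{t:multi} (1), and Theorem \ref{t:main} for $\ell\geq7$.

For $\ell=5$, the left side of \eqref{e:main} vanishes by \eqref{e:ram}. The right side is $p(n)-b(n)$, which is divisible by $240$.
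\end{proof}

For $t=1$ and $\ell=13$, the space $\bS_\mu(\ell\nu)$ is spanned by $\eta^{11}$. It contains $Uf$, which is non-zero because $p(6)=11$. So $U^2$ acts on it as multiplication by $6$, by \eqref{e:13}. Now \eqref{e:iterate} with $e=1$ gives \eqref{e:13all}.

\section{Proofs of Theorems \ref{t:pattern}, \ref{t:prog}, \ref{t:joint}, and \ref{t:multi} (2)}\label{s:newman}

We need two standard properties of Hecke operators; compare \cite[\S6.4]{S3}, \cite{BO} and \cite[Lemmas 2.1 and 3.1]{CL}. In this section, $P$ denotes a prime.

\begin{lem}\label{l:hecke}
Let $\nu$ be odd, let $\lambda\geq2$ be an integer, and let $h\in S_{\lambda+1/2}(\nu)$. Let $\ell\geq5$ be a prime and $v\geq1$.
\begin{enumerate}
\item For each $P\nmid6\ell$, there is $e_0\geq1$ such that $a_h(nP^{2e_0})\equiv a_h(n)\pmod{\ell^v}$ for all $n\geq1$.
\item There is a finite Galois extension $L/\Q$, unramified at the primes not dividing $6\ell$, with the following property. If $P\nmid6\ell n$ splits completely in $L$, then for all $e\geq0$,
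\[ a_h(nP^{2e})\equiv\begin{cases}a_h(n)&\text{if }\left(\frac nP\right)=1,\\(2e+1)a_h(n)&\text{if }\left(\frac nP\right)=-1\end{cases}\pmod{\ell^v}. \]
\end{enumerate}
\end{lem}

\begin{proof}
We identify $h$ with $h(24z)$. It lies in the lattice $\Lambda$ of forms with integral coefficients in $S_{\lambda+1/2}\left(\Gamma_0(576),\left(\frac{12}\cdot\right)\right)$. For $P\geq5$, the Hecke operator $T=T_{P^2}$ of \cite{Sh} acts on $\Lambda$ by
\[ a_{Th}(n)=a_h(P^2n)+\epsilon_na_h(n)+P^{2\lambda-1}a_h(n/P^2),\qquad\epsilon_n:=\left(\frac{12}P\right)\left(\frac{(-1)^\lambda n}P\right)P^{\lambda-1}. \]
If $P^2\nmid n$, it follows by induction that $a_h(nP^{2e})=a_{W_eh}(n)$ for all $h\in\Lambda$, where
\begin{equation}\label{e:W}
W_0=1,\qquad W_1=T-\epsilon_n,\qquad W_{e+1}=TW_e-P^{2\lambda-1}W_{e-1}.
\end{equation}

(1) In the finite ring $\mathrm{End}(\Lambda/\ell^v\Lambda)$, the recurrence \eqref{e:W} can be run backwards, since $P\neq\ell$. So $W_e$ is purely periodic there. Let $e_0$ be a common period for the three possible values of $\epsilon_n$. Every positive integer has the form $nP^{2e}$ with $P^2\nmid n$, and (1) follows.

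(2) The operators $T_{P^2}$ with $P\geq5$ are simultaneously diagonalizable. Write $h=\sum h_i$ with eigenforms $h_i\in\Lambda\otimes K$, where $K$ is a sufficiently large number field. Choose $v'\geq0$ such that every $\ell^{v'}h_i$ is integral at the primes above $\ell$.

By the Shimura correspondence \cite{Sh,Ni}, the eigenvalues of $h_i$ are those of a newform of weight $2\lambda$ and level dividing $288$. By Deligne \cite{D}, they are the traces of Frobenius elements in a representation
\[ \rho_i:\mathrm{Gal}(\overline\Q/\Q)\to\mathrm{GL}_2(\mathcal O_K\otimes\ZZ_\ell) \]
unramified outside $6\ell$. Let $L$ be generated by the $24\ell^v$-th roots of unity and the fields cut out by the $\rho_i$ modulo $\ell^{v+v'}$.

Suppose that $P$ splits completely in $L$. Then $P\equiv1\pmod{24\ell^v}$, and every eigenvalue at $P$ is congruent to $2$ modulo $\ell^{v+v'}$. Hence $Th\equiv2h$ and $\epsilon_n\equiv\left(\frac nP\right)$ modulo $\ell^v$. By \eqref{e:W}, we obtain $W_eh\equiv\left(1+e-e\left(\frac nP\right)\right)h\pmod{\ell^v}$.
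\end{proof}

\begin{proof}[Proof of Theorem \ref{t:joint}]
Write $M=\prod\ell^{v_\ell}$, and let $M_0:=\prod_{\ell\mid M}\ell$. For each $\ell\mid M$, the series $U_\ell^2f$ has no principal part. Applying Lemma \ref{l:U} twice and then (P2), we find a cusp form $h_\ell$ as in Lemma \ref{l:hecke} such that
\begin{equation}\label{e:hl}
a_f(\ell^2n)\equiv a_{h_\ell}(n)\pmod{\ell^{v_\ell}}\qquad(n\geq1).
\end{equation}

We first make all $k$ coefficients units modulo $M$. Choose $e\geq1$ such that $M^j\mid M_0^e$ and $e$ is divisible by each of the following:
\begin{itemize}
\item the order of $M_0$ modulo $24N$;
\item the integers $e_\ell$ of Theorem \ref{t:weak}, for $\ell\mid M$;
\item the integers $e_0$ of Lemma \ref{l:hecke} (1) for $h_\ell$ and $P$, where $\ell$ and $P$ are distinct prime divisors of $M$.
\end{itemize}
Let $u_0:=M_0^e$. By \eqref{e:hl} and Lemma \ref{l:hecke} (1), for each $\ell\mid M$ we have
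\[ a_f(D_iu_0^2)\equiv a_f(D_i\ell^{2e})\pmod\ell. \]
By Theorem \ref{t:weak}, the right side reduces to the coefficient of $q^{D_i/24}$ in $f_\ell^*$, which is non-zero. Hence every $a_f(D_iu_0^2)$ is relatively prime to $M$. Since $M$ is odd, there are integers $x_i\geq0$ such that
\[ (2x_i+1)\,a_f(D_iu_0^2)\equiv r_i\pmod M. \]

We now adjust the $k$ coefficients one at a time. Let $L$ be the compositum of the $24N$-th cyclotomic field and the fields attached to the $h_\ell$ by Lemma \ref{l:hecke} (2). The prime $s_i$ ramifies in $\Q(\sqrt{D_i})$. It is unramified in $L$, and in $\Q(\sqrt{D_{i'}})$ for $i'\neq i$. Therefore $L(\sqrt{D_1},\dots,\sqrt{D_k})$ has degree $2^k$ over $L$. By the Chebotarev density theorem, each choice of the signs $\left(\frac{D_1}P\right),\dots,\left(\frac{D_k}P\right)$ occurs for a positive proportion of the primes $P$ that split completely in $L$.

Among these primes, discard those dividing $6MD_1\cdots D_k$. For $1\leq i\leq k$, choose $P_i$ such that $\left(\frac{D_{i'}}{P_i}\right)=-1$ exactly when $i'=i$. Let $P_0$ be any of the primes for which all $k$ signs equal $1$, and put
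\[ u:=u_0P_0P_1^{x_1}\cdots P_k^{x_k}. \]
Then $M^j\mid u$ and $u\equiv1\pmod{24N}$. Apply Lemma \ref{l:hecke} (2) to each $h_\ell$ at $P_0,\dots,P_k$ in turn. By \eqref{e:hl},
\[ a_f(D_iu^2)\equiv(2x_i+1)\,a_f(D_iu_0^2)\equiv r_i\pmod M \]
for every $i$. Letting $P_0$ vary gives $\gg X/\log X$ such integers $u\leq X$.
\end{proof}

We apply Theorem \ref{t:joint} to $f=1/\eta$. For $D=24n-1$ and $(u,6)=1$, we have
\begin{equation}\label{e:dilate}
a_f(Du^2)=p\left(u^2n-\frac{u^2-1}{24}\right),
\end{equation}
and the coefficient of $q^{D/24}$ in $f_\ell^*$ is $p_\ell^*(n)$. Put $c_\pm(n):=D^2p(n)\pm b(n)$. By \eqref{e:cases}, a prime $\ell\geq7$ divides $p_\ell^*(n)$ if and only if
\begin{equation}\label{e:crit}
\ell\mid(D,p(n)),\quad\text{or}\quad\left(\tfrac{-D}\ell\right)=1\text{ and }\ell\mid c_-(n),\quad\text{or}\quad\left(\tfrac{-D}\ell\right)=-1\text{ and }\ell\mid c_+(n).
\end{equation}
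Clearly $c_+(n)>0$. From $24\Theta\eta=E_2\eta$ and $12\Theta E_2=E_2^2-E_4$, we obtain $(24\Theta)^2\eta^{-1}=(E_4-12\Theta E_2)\eta^{-1}$. Comparing coefficients gives
\[ c_-(n)=288\sum_{i=1}^ni\,\sigma_1(i)\,p(n-i)>0\qquad(n\geq1). \]
So for each $n\geq1$, only finitely many primes satisfy \eqref{e:crit}. The first values are as follows.
\[
\begin{array}{c|c|c|c|c|c}
n&D&p(n)&b(n)&c_-(n)/288&c_+(n)\\\hline
1&23&1&241&1&2\cdot5\cdot7\cdot11\\
2&47&2&2402&7&2^2\cdot5\cdot11\cdot31\\
3&71&3&9363&2^2\cdot5&2\cdot3\cdot7\cdot11\cdot53\\
4&5\cdot19&5&29285&5\cdot11&2\cdot5\cdot7\cdot1063\\
5&7\cdot17&7&68887&3\cdot5\cdot7&2\cdot7\cdot11\cdot1091
\end{array}
\]
Note that $\left(\frac{-95}{1063}\right)=\left(\frac{-119}{1091}\right)=1$. Hence $1063$ and $1091$ do not satisfy \eqref{e:crit} for any $n\leq5$.

\begin{proof}[Proof of Theorem \ref{t:pattern}]
Choose distinct primes $s_1,\dots,s_k>24Nk$. By the Chinese Remainder Theorem, there is a positive integer $n'\equiv n_0\pmod N$ such that
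\[ D_i:=24(n'+iN)-1\equiv s_i\pmod{s_i^2}\qquad(1\leq i\leq k). \]
Since $|D_i-D_{i'}|<24Nk$, the prime $s_i$ divides no other $D_{i'}$. Let $C$ be the largest of the integers $D_i$ and $c_\pm(n'+iN)$ for $1\leq i\leq k$. Then $C>24N$.

If every prime divisor of $M$ exceeds $C$, then by \eqref{e:crit} all the hypotheses of Theorem \ref{t:joint} hold. For each $u$ given by that theorem, put
\[ n:=u^2n'-\frac{u^2-1}{24}\quad\text{and}\quad d:=Nu^2. \]
Since $u\equiv1\pmod{24N}$, we have $n\equiv n_0\pmod N$. By \eqref{e:dilate}, $p(n+id)=a_f(D_iu^2)\equiv r_i\pmod M$. As $n+kd\leq(n'+kN)u^2$, we obtain $\gg\sqrt X/\log X$ pairs.

For the last assertion, take $D_1,\dots,D_5=23,47,71,95,119$ and $s_1,\dots,s_5=23,47,71,5,7$. By the table, a prime $\ell\geq13$ satisfying \eqref{e:crit} for some $n\leq5$ is $31$ or $53$. So Theorem \ref{t:joint} applies to every $M$ in the statement. By \eqref{e:dilate}, it gives the prescribed residues on the progression of positive integers
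\[ iu^2-\frac{u^2-1}{24}\qquad(1\leq i\leq k). \]
Here the term with $i=0$ is negative. Thus, in this last assertion, the pairs $(n,d)$ are to be counted with the condition $n+d>0$ in place of $n>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prog}]
By the fourth row of the table, no prime $\ell\geq13$ divides $p_\ell^*(4)$. Apply Theorem \ref{t:joint} with $k=1$, $D_1=95$, $s_1=5$ and $N=1$. The integers $n=(95u^2+1)/24$ then satisfy $24n\equiv1\pmod{M^j}$ and $p(n)\equiv r\pmod M$, and $\gg\sqrt X/\log X$ of them are at most $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:multi} (2)]
Let $f=\eta^{-t}$, $D_1=24-t$ and $\ell>600$. By Theorem \ref{t:multi} (1) and Euler's criterion, the coefficient of $q^{D_1/24}$ in $f_\ell^*$ is a unit times one of the two integers
\[ c_\pm:=t(24-t)^{\frac{t+3}2}\pm(-t)^{\frac{t+3}2}b_t(1). \]
Their factorizations are as follows.
\[
\begin{array}{c|c|c|c}
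t&b_t(1)&c_-&c_+\\\hline
3&-501&2^4\cdot3^4\cdot11&2\cdot3^5\cdot5\cdot17\\
5&485&2^6\cdot3^2\cdot5\cdot11^2&2\cdot5\cdot7\cdot23\cdot593\\
7&-257&2^4\cdot3^2\cdot5^2\cdot7\cdot223&2\cdot7\cdot11^2\cdot19\cdot443\\
11&-13&2^4\cdot3^2\cdot7^2\cdot11\cdot13\cdot433&2\cdot5\cdot11\cdot13\cdot29\cdot61\cdot373
\end{array}
\]
All the prime factors are below $600$. So Theorem \ref{t:joint} applies with $k=N=1$ and $s_1=7,19,17,13$, respectively. Since $a_f(D_1u^2)=p_t\left(\frac{D_1u^2+t}{24}\right)$, the bound follows.
\end{proof}

\end{document}
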